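\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{q}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\tors}{{\rm tors}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title[Abelian Groups Acting on Complete Intersections]{Finite Abelian Groups Acting on Rationally Connected Complete Intersections}
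\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loginov asked whether a finite abelian group with invariant factors $d_i$ which acts faithfully on a rationally connected $n$-fold must satisfy $\sum(1-1/d_i)\le n$. We prove this sharp inequality, for all groups and in all dimensions, for nondegenerate complete intersections in tori, for canonical Fano complete intersections, and for Fano varieties whose quotient has a complete intersection Cox ring. We also determine the finite abelian groups which act on rational complete intersection singularities. The question for arbitrary rationally connected varieties is left open.
\end{abstract}

\maketitle

\section{Introduction}
We work over $\C$. The {\it complexity} of a finite abelian group $A$ with invariant factors $d_1\mid d_2\mid\cdots\mid d_s$ is the number
$$c(A)=\sum_{i=1}^s\Big(1-\frac1{d_i}\Big).$$
Loginov proved that for $n\le3$, the group $A$ acts faithfully on a rationally connected variety of dimension $n$ if and only if $c(A)\le n$ (\cite{Lo}, Theorem 1.2). The condition is sufficient for every $n$, and he asked whether it is always necessary (\cite{Lo}, Question 1.8). In arbitrary dimension he verified this for subgroups of $\PGL_{n+1}$ and for klt Fano varieties with quotient $\P^n$ (\cite{Lo}, Propositions 1.9 and 1.7). For elementary abelian $p$-groups it follows from the rank bound of Koll\'ar and Zhuang (\cite{KZ}, Corollary 11). That bound sees one prime at a time: for $(\Z/6)^k$ it gives $k\le 3n/2$, while the expected bound is $k\le 6n/5$. In this paper we prove the expected bound for complete intersections, with no restriction on the group or on the dimension.

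Our method does not separate the primes. If $A$ acts diagonally, the quotient of two monomials of a semi-invariant equation is invariant. Negativity of the canonical class forces these invariant monomials to have small degree, and a determinant estimate converts this into a bound for $c(A)$. The natural setting is the following one, due to Khovanskii \cite{Kh}.

\begin{defn}
Laurent polynomials $f_1,\dots,f_r$ on a torus $T$ form a {\it nondegenerate system} if for every one-parameter subgroup $\nu$ of $T$ (including the trivial one) and every $J\subset\{1,\dots,r\}$, the $\nu$-initial forms of the $f_j$, $j\in J$, have independent differentials at each of their common zeros in $T$. This holds for general polynomials with any given sets of monomials. Given a finite subgroup $A\subset T$, a {\it nondegenerate complete intersection with $A$-action} is an irreducible variety $X\subset T$ defined by a nondegenerate system of $A$-semi-invariant polynomials. We allow $r=0$.
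\end{defn}

We treat three versions of the problem:
\begin{enumerate}
\item the birational one, for complete intersections in a torus;
\item the local one, for complete intersection singularities; and
\item the one for Fano varieties, where the complete intersection is a Cox ring.
\end{enumerate}
The answer to the first is as Loginov's question predicts.

\begin{thm}\label{main}
Let $A$ be a finite abelian group and $n\ge1$. There is a rationally connected nondegenerate complete intersection of dimension $n$ with $A$-action if and only if $c(A)\le n$.
\end{thm}

Behind this, and behind all the other results of the paper, there is a statement on lattice polytopes. Following Batyrev \cite{Ba}, we call a lattice polytope {\it F-hollow} if its Fine interior (cf. \cite{Re}, Appendix to \S4) is empty. The definition is recalled in (\ref{hollow}).

\begin{thm}\label{polytope}
Let $P_1,\dots,P_r$ be polytopes with vertices in a lattice $M$, and let $\varphi:M\to F$ be a surjection onto a finite abelian group which is constant on the vertex set of each $P_j$. Assume that $\sum_{j\in J}P_j$ is F-hollow for every nonempty $J\subset\{1,\dots,r\}$. Then
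$$c(F)\le \rank M-r.$$
The inequality is strict if $\dim(P_1+\cdots+P_r)<\rank M$.
\end{thm}

Combining this with inversion of adjunction, we solve the local problem.

\begin{thm}\label{local}
Let $A$ be a finite abelian group and $n\ge1$. Then $A$ acts faithfully on some $n$-dimensional variety, fixing a point at which the variety is a local complete intersection with rational singularities, if and only if $c(A)<n$.
\end{thm}

\begin{cor}\label{fanoci}
Let $X$ be a Fano complete intersection with canonical singularities in a projective space. Then every finite abelian group $A$ of automorphisms of $X$ satisfies $c(A)\le\dim X$.
\end{cor}

For the third problem, recall that a normal projective variety $X$ is {\it of Fano type} if there is a klt pair $(X,\Theta)$ with $-(K_X+\Theta)$ ample.

\begin{thm}\label{cox}
Let a finite abelian group $A$ act faithfully on a variety $X$ of Fano type. If the Cox ring of $X/A$ is a complete intersection, then $c(A)\le\dim X$.
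\end{thm}

Nothing is assumed here about the branch divisor. The theorem applies whenever $X/A$ is toric, or has a torus action of complexity one (cf. \cite{HS}). It extends Loginov's result for $X/A=\P^n$, and is therefore sharp.

In the last section we turn to arbitrary rationally connected varieties. The equivariant minimal model program reduces the question to Fano varieties of invariant Picard rank one, and for these we prove the inequality when $A$ is generated by reflections. We are not able to treat the remaining case, in which the smooth locus of the quotient has nonzero first homology. So Loginov's question is not answered in full.

\section{Results on Lattices and Polytopes}

In this section we prove Theorem \ref{polytope}. The first lemma and its proof are taken from (\cite{Lo}, Lemma 3.1).

\begin{lemma}\label{subadd}
Let $B\subset B'$ be finite abelian groups. If $B'/B$ is cyclic of order $e$, then $0\le c(B')-c(B)\le 1-1/e$. In general, $c(B)\le c(B')\le c(B)+c(B'/B)$.
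\end{lemma}
\begin{proof}
In the cyclic case, let $b_i$ and $b'_i$ be the invariant factors, where we add $1$'s to get lists of the same length. They interlace: $b_i\mid b_i'\mid b_{i+1}$. Put $t_i=b_i'/b_i$. Then $\prod t_i=e$ and $b_i\ge t_1\cdots t_{i-1}$, so
$$0\le c(B')-c(B)=\sum_i\frac{1-1/t_i}{b_i}\le\sum_i\frac{1-1/t_i}{t_1\cdots t_{i-1}}=1-\frac1e.$$
For the general case, add the invariant factors of $B'/B$ one at a time.
\end{proof}

Next we need a standard inequality of Hadamard type.

\begin{lemma}\label{det}
Let $\alpha_1,\beta_1,\dots,\alpha_k,\beta_k$ be points of the simplex $\{x\in\R^k_{\ge0}\mid\sum x_a\le1\}$. Then $|\det(\alpha_1-\beta_1,\dots,\alpha_k-\beta_k)|\le1$.
\end{lemma}
\begin{proof}
The determinant is an affine function of each of the $2k$ points, so we may assume that they are all vertices of the simplex. Then the matrix is a submatrix of the incidence matrix of a directed graph, and its determinant is $0$ or $\pm1$.
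\end{proof}

The following estimate is the heart of the paper. It is important that only $1$ is lost on the right hand side, whatever the weights are.

\begin{lemma}\label{key}
Let $v\ge2$, let $m_1,\dots,m_v$ be positive integers with greatest common divisor $1$, and put $K=\{x\in\Z^v\mid m\cdot x=0\}$. Let $\gamma_1,\dots,\gamma_{v-1}\in K$ be linearly independent, and suppose that
$$\gamma_i=\alpha_i-\beta_i,\qquad \alpha_i,\beta_i\in\Z^v_{\ge0},\qquad m\cdot\alpha_i=m\cdot\beta_i=\mu_i.$$
Let $K_i\subset K$ be the saturation of $\langle\gamma_1,\dots,\gamma_i\rangle$, and let $e_i$ be the index of the subgroup generated by $\gamma_i$ in $K_i/K_{i-1}\cong\Z$. Then
$$\sum_{i=1}^{v-1}\frac{\mu_i}{e_i}\ \ge\ m_1+\cdots+m_v-1.$$
\end{lemma}
\begin{proof}
We may assume $m_1\ge\cdots\ge m_v$. Choose a basis $u_1,\dots,u_{v-1}$ of $K$ with $K_i=\langle u_1,\dots,u_i\rangle$ and $\gamma_i\equiv e_iu_i \pmod{K_{i-1}}$.

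Fix $k$ with $1\le k\le v-1$. The projection $p:K\to\Z^k$ to the first $k$ coordinates has rank $k$. Let $I$ be the set of the $k$ indices $i$ with $\rank p(K_i)>\rank p(K_{i-1})$. For each $l$, the vectors $p(u_i)$ with $i\in I$, $i\le l$, form a basis of $p(K_l)\otimes\Q$. Hence the matrix expressing $(p(\gamma_i))_{i\in I}$ in terms of $(p(u_i))_{i\in I}$ is triangular with diagonal entries $e_i$, and
$$|\det(p(\gamma_i))_{i\in I}|=N_k\prod_{i\in I}e_i,\qquad N_k=|\det(p(u_i))_{i\in I}|\ge1.$$
For $k=v-1$, the lattice $p(K)$ is defined by $\sum_{a<v}m_ax_a\equiv0\pmod{m_v}$, so $N_{v-1}=m_v$.

On the other hand, the points $(m_a\alpha_{ia}/\mu_i)_{a\le k}$ and $(m_a\beta_{ia}/\mu_i)_{a\le k}$ lie in the simplex of (\ref{det}). Therefore
$$|\det(p(\gamma_i))_{i\in I}|\le\frac{\prod_{i\in I}\mu_i}{m_1\cdots m_k}.$$
Let $\ell_1\ge\cdots\ge\ell_{v-1}$ be the numbers $\mu_i/e_i$ in decreasing order. We have shown that $\ell_1\cdots\ell_k\ge N_k\,m_1\cdots m_k$. In other words, the sums $t_k=\sum_{i\le k}\log(\ell_i/m_i)$ are nonnegative, and $t_{v-1}\ge\log m_v$.

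We pass from products to sums in the usual way, by the inequality $x-1\ge\log x$ and summation by parts:
\begin{align*}
\sum_{i=1}^{v-1}(\ell_i-m_i)\ \ge\ \sum_{i=1}^{v-1}m_i\log\frac{\ell_i}{m_i}
&=\sum_{k=1}^{v-2}(m_k-m_{k+1})t_k+m_{v-1}t_{v-1}\\
&\ge m_v\log m_v\ \ge\ m_v-1.\qedhere
\end{align*}
\end{proof}

\begin{defn}\label{hollow}
Let $P$ be a polytope with vertices in $M$, and let $M_P\subset M$ be the saturation of the lattice generated by the differences of its vertices. Fix a point $p\in P$, and for $\nu\in\Hom(M_P,\Z)$ put $h(\nu)=\max_{x\in P}\nu(p-x)$. We say that $P$ is {\it F-hollow} if there are nonzero $\nu_1,\dots,\nu_v\in\Hom(M_P,\Z)$ and positive rational numbers $m_1,\dots,m_v$ such that
$$(\ast)\qquad\qquad\sum_a m_a\nu_a=0\quad\mbox{and}\quad\sum_a m_ah(\nu_a)<\sum_a m_a.\qquad\qquad$$
By the first equation, this does not depend on $p$.
\end{defn}

By Farkas' lemma, it is equivalent to ask that no point of $P$ be at lattice distance $\ge1$ from all the integral supporting hyperplanes of $P$ in its affine span, i.e. that the Fine interior be empty. We will only use the form $(\ast)$.

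\begin{notation}\label{notation}
Let $P_1,\dots,P_r$ be polytopes with vertices in $M$, and let $\varphi$ be a homomorphism from $M$ to a finite abelian group which is constant on the vertex set of each $P_j$. We write
\begin{enumerate}
\item[$\bullet$] $P_J=\sum_{j\in J}P_j$ and $M_J=M_{P_J}$ for $J\subset\{1,\dots,r\}$, with $M_\emptyset=0$;
\item[$\bullet$] $\delta(L)=\rank L-c(\varphi(L))$ for a saturated sublattice $L\subset M$.
\end{enumerate}
If $L\subset L'$ are saturated and $L'/L\cong\Z$, then (\ref{subadd}) gives
$$(\ast\ast)\qquad\qquad\delta(L')-\delta(L)\ge\frac1{[\varphi(L'):\varphi(L)]}.\qquad\qquad$$
In particular $\delta$ is strictly increasing, and $\delta(0)=0$.
\end{notation}

\begin{prop}\label{step}
Assume that $P_J$ is F-hollow, and that $\delta(M_I)\ge|I|$ for all $I\subsetneq J$. Then $\delta(M_J)\ge|J|$.
\end{prop}
\begin{proof}
We may assume that $J=\{1,\dots,r\}$, that $0$ is a vertex of each $P_j$, and that $M=M_J$. Then $\varphi$ vanishes at all the vertices. Put $h_j(\nu)=-\min_{P_j}\nu$. For $p=0$, the function of (\ref{hollow}) is $h=\sum_j h_j$.

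\medskip
\noindent Step (1): We choose the weights. Take $\nu_a$ and $m_a$ as in $(\ast)$. The cone of nonnegative linear relations among the $\nu_a$ is generated by the relations of minimal support, and the inequality in $(\ast)$ is linear in $m$. So we may assume that $\sum m_a\nu_a=0$ is the only relation among $\nu_1,\dots,\nu_v$ up to a scalar, and that the $m_a$ are positive integers with greatest common divisor $1$. As $\nu_1\ne0$, we have $v\ge2$. With $K$ as in (\ref{key}), the map
$$\psi=(\nu_1,\dots,\nu_v):M\to K$$
has finite cokernel. Put $\lambda_j=\sum_am_ah_j(\nu_a)$. These are nonnegative integers, so $(\ast)$ says
$$\lambda_1+\cdots+\lambda_r\le m_1+\cdots+m_v-1.$$
We number the polytopes so that $\lambda_1\le\cdots\le\lambda_r$. For a vertex $x$ of $P_j$, the vector $\alpha_j(x)=(\nu_a(x)+h_j(\nu_a))_a$ lies in $\Z^v_{\ge0}$, and
$$m\cdot\alpha_j(x)=\lambda_j,\qquad\psi(x)=\alpha_j(x)-\alpha_j(0).$$

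\medskip
\noindent Step (2): We choose a flag. Run through the vertices of $P_1$, then those of $P_2$, and so on, and keep a vertex whenever its image under $\psi$ is independent of the images of those already kept. This gives vertices $x_1,\dots,x_{v-1}$. Let $k_j$ be the number kept from $P_1,\dots,P_j$, with $k_0=0$. Lemma \ref{key} applies to $\gamma_i=\psi(x_i)$, with $\mu_i=\lambda_j$ for $k_{j-1}<i\le k_j$. Since $\gamma_1\ne0$, we have $\lambda_r\ge\mu_1>0$.

The sublattices $L_i=\psi^{-1}(K_i)$, $0\le i\le v-1$, are saturated, and $L_{v-1}=M$. The group $L_i/L_{i-1}$ embeds in $K_i/K_{i-1}$, so $x_i$ generates a subgroup of index at most $e_i$ in it. As $\varphi(x_i)=0$, we get $\delta(L_i)-\delta(L_{i-1})\ge1/e_i$ from $(\ast\ast)$.

\medskip
\noindent Step (3): Put $\eta_j=\delta(L_{k_j})-j$. The lattice $L_{k_j}$ contains $M_{\{1,\dots,j\}}$, so the assumption gives $\eta_j\ge0$ for $0\le j<r$. By the previous steps and (\ref{key}),
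$$\sum_{j=1}^r\lambda_j(\eta_j-\eta_{j-1})\ \ge\ \sum_{i=1}^{v-1}\frac{\mu_i}{e_i}-\sum_{j=1}^r\lambda_j\ \ge\ 0.$$
Summing by parts, we obtain
$$\lambda_r\eta_r\ \ge\ \lambda_1\eta_0+\sum_{j=1}^{r-1}(\lambda_{j+1}-\lambda_j)\eta_j\ \ge\ 0.$$
Thus $\eta_r\ge0$, that is, $\delta(M)\ge r$.
\end{proof}

\begin{proof}[Proof of (\ref{polytope})]
By (\ref{step}) and induction on $|J|$, we have $\delta(M_J)\ge|J|$ for all $J$. Hence $\rank M-c(F)=\delta(M)\ge\delta(M_{\{1,\dots,r\}})\ge r$, and the first inequality is strict unless $M_{\{1,\dots,r\}}=M$.
\end{proof}

\section{Abelian Groups Acting on Complete Intersections}

We now prove (\ref{main}), (\ref{local}) and (\ref{fanoci}). The data $(\ast)$ will come from a rational curve in the first case, and from a weighted blow-up in the second.

\medskip
\noindent{\bf The Case of a Complete Intersection in a Torus}

\medskip
We use the following facts from \cite{Kh}. Let $f_1,\dots,f_r$ be a nondegenerate system with Newton polytopes $P_j$. Let $V\supset T$ be a smooth projective toric variety whose fan refines the normal fans of all the $P_j$. Denote its boundary divisors by $E_a$, and the corresponding primitive vectors by $\nu_a$. Then the closure $D_j$ of $\{f_j=0\}$ is nef,
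$$D_j\sim-\sum_a(\min_{P_j}\nu_a)E_a,$$
and any collection of the $D_j$ meet transversally in a smooth subvariety which is transversal to the orbits.

\begin{prop}\label{torus}
If $X\subset T$ is a rationally connected nondegenerate complete intersection with $A$-action, then $c(A)\le\dim X$.
\end{prop}
\begin{proof}
Let $M$ be the character lattice of $T$, and $\varphi:M\to\Hom(A,\C^*)$ the restriction. It is surjective, and constant on the exponents of each $f_j$. We prove by induction on $|J|$ that $\delta(M_J)\ge|J|$. This gives $\dim T-c(A)=\delta(M)\ge r$, as required.

Let $J\ne\emptyset$, and let $T_J$ be the quotient torus of $T$ with character lattice $M_J$. After multiplication by monomials, the $f_j$ with $j\in J$ form a nondegenerate system on $T_J$. Its zero set $Z_J$ contains the image of $X$, and has codimension $|J|$. In particular $\rank M_J\ge|J|$.

Suppose that the image of $X$ in $T_J$ is a point. This point is fixed by $A$, which acts by translations. So $\varphi(M_J)=0$ and $\delta(M_J)=\rank M_J\ge|J|$.

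Otherwise, the closure $\bar X\subset V$ contains a free rational curve which meets $T$ and is not contracted in $T_J$. The normal bundle of $\bar X$ in $W=\bigcap_{j\in J}D_j$ is the restriction of $\bigoplus_{j\notin J}\sO(D_j)$, which is nef. So the curve is also free in $W$, and its deformations dominate a component of $W$. Since $W\cap T$ is the product of $Z_J$ with a torus, some component $Z$ of $Z_J$ is uniruled.

Now compactify $T_J$ as above, and use the notation $E_a$, $\nu_a$ for this compactification. The closure $\bar Z$ is smooth and uniruled, so it contains a rational curve $C$ which meets $T_J$ and has $K_{\bar Z}\cdot C<0$. The numbers $m_a=E_a\cdot C$ are nonnegative, and $\sum m_a\nu_a=0$ because the divisor of a character has degree zero on $C$. By adjunction,
$$0>K_{\bar Z}\cdot C=\sum_am_a\big(-\min_{P_J}\nu_a-1\big).$$
After discarding the indices with $m_a=0$, this is $(\ast)$ for $P_J$. We conclude by (\ref{step}).
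\end{proof}

The converse is given by the familiar covers of Fermat type (cf. \cite{Lo}, Proposition 1.7).

\begin{ex}\label{fermat}
Let $A$ have invariant factors $d_1\mid\cdots\mid d_s$, with $c(A)\le n$. If $s\le n$, we take $X=T=(\C^*)^n$. If $s>n$, let $X\subset(\C^*)^s$ be defined by $s-n$ general linear combinations of $1,x_1^{d_1},\dots,x_s^{d_s}$. Then $X$ is an open subset of a normal $A$-cover of $\P^n$, branched along $s+1$ hyperplanes in general position with indices $d_1,\dots,d_s,d_s$. The cover is irreducible, because the inertia groups generate $A$. It is a klt Fano variety, because $c(A)+(1-1/d_s)<n+1$. Such a variety is rationally connected by \cite{Zh}. This completes the proof of (\ref{main}).
\end{ex}

\noindent{\bf The Case of a Complete Intersection Singularity}

\medskip
For $w\in\R^v_{\ge0}$ we put $|w|=\sum w_a$. For a nonzero polynomial $f$ in $x_1,\dots,x_v$, we denote by $w(f)$ the least $w$-weight of a monomial of $f$.

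\begin{prop}\label{newton}
Let $\C[x_1,\dots,x_v]$, $v\ge1$, be graded by an abelian group $\Lambda$, so that the variables are homogeneous and their degrees generate $\Lambda$. Let $f_1,\dots,f_r$ be nonzero homogeneous polynomials which vanish at the origin and satisfy
$$\sum_jw(f_j)<|w|\qquad\mbox{for all }w\in\R^v_{\ge0}\setminus\{0\}.$$
Then $\rank\Lambda+c(\Lambda_{\tors})\le v-r$. If $\Lambda$ is finite, then $c(\Lambda)<v-r$.
\end{prop}
\begin{proof}
If $N$ is a multiple of $|\Lambda_{\tors}|$, then $c(\Lambda/N\Lambda)=(1-1/N)\rank\Lambda+c(\Lambda_{\tors})$. Letting $N\to\infty$, we see that it suffices to treat a finite $\Lambda$.

Let $Q$ be the sum of $\R^v_{\ge0}$ and the Newton polytopes of all the $f_j$. It meets the open set where every coordinate is less than $1$, since a separating hyperplane would give a nonzero $w\ge0$ with $\sum w(f_j)\ge|w|$. Choose a point $q$ of this intersection which is minimal in $Q$ for the coordinatewise order. The face of $Q$ which contains $q$ in its relative interior is the set where some $m\in\Z^v_{\ge0}$ attains its minimum. If some $m_a$ were zero, this face would be parallel to the $a$-th axis, and we could decrease the $a$-th coordinate of $q$. So all $m_a$ are positive.

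Let $P_j$ be the face of the Newton polytope of $f_j$ on which $m$ is minimal, and write $q=\sum q_j$ with $q_j\in P_j$. We claim that $P_J$ is F-hollow for $J\ne\emptyset$. The point $p=\sum_{j\in J}q_j$ of $P_J$ has all its coordinates in $[0,1)$. So the minimum on $P_J$ of the $a$-th coordinate function $\nu_a$, being a nonnegative integer, is $0$. Let $I$ be the set of $a$ for which $\nu_a$ is not identically zero on $P_J$. It is not empty, as $f_j(0)=0$. The restriction of $\nu_a$ to $M_J$ is nonzero exactly when $a\in I$. Hence $\sum_{a\in I}m_a\nu_a=0$ on $M_J$, and $h(\nu_a)=\nu_a(p)<1$ for $a\in I$. This is $(\ast)$.

Finally $m$ is constant on $P_1+\cdots+P_r$, so this polytope has dimension less than $v$. We apply (\ref{polytope}) to the degree map $\Z^v\to\Lambda$.
\end{proof}

For hypersurfaces, inequalities like the next one go back to Reid (cf. \cite{Re}, \S4).

\begin{lemma}\label{adjunction}
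Assume that the scheme $Z=\{f_1=\cdots=f_r=0\}\subset\C^v$ contains the origin, and is normal of codimension $r$ there. Let $g_i$ be polynomials which do not vanish identically on the germ $(Z,0)$, and let $b_i\in\Q_{\ge0}$. If $(Z,\sum b_i\dv g_i)$ is log canonical near $0$, then
$$\sum_jw(f_j)+\sum_ib_iw(g_i)\le|w|\qquad\mbox{for all }w\in\R^v_{\ge0}.$$
\end{lemma}
\begin{proof}
We work near $0$. Put $Z_j=\{f_1=\cdots=f_j=0\}$. Each $Z_j$ is a Cartier divisor on $Z_{j-1}$, so all of them are normal. We use inversion of adjunction \cite{Ka} in the following form: if $S$ is a normal Cartier divisor on a normal Gorenstein variety $W$, and $\Theta\ge0$ is a $\Q$-Cartier divisor whose support does not contain $S$, then $(W,S+\Theta)$ is log canonical near $S$ as soon as $(S,\Theta|_S)$ is log canonical. Applying this $r$ times, we see that $(\C^v,\sum\dv f_j+\sum b_i\dv g_i)$ is log canonical near $0$.

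A primitive vector $w\in\Z^v_{\ge0}$ defines a divisorial valuation with log discrepancy $|w|$ over $\C^v$, whose center contains $0$. This proves the inequality for such $w$. The general case follows by homogeneity and continuity.
\end{proof}

\begin{proof}[Proof of (\ref{local})]
Let $A$ act faithfully on $Z$ and fix a point $z$ as in the statement. We may assume that $Z$ is affine. Choose nonzero semi-invariant generators $x_1,\dots,x_v$ of its coordinate ring which vanish at $z$. Their characters generate $\Lambda=\Hom(A,\C^*)$. Let $\mathfrak a$ be the ideal of $Z\subset\C^v$, and $\mathfrak m$ the ideal of the origin. The space $\mathfrak a/\mathfrak m\mathfrak a$ has dimension $r=v-n$. Lifting a basis of eigenvectors, we get semi-invariant polynomials $f_1,\dots,f_r$ which define $Z$ near $0$.

A rational Gorenstein singularity is canonical (\cite{KM}, 5.24), so $(Z,\epsilon\sum\dv x_a)$ is log canonical near $0$ for some $\epsilon>0$. By (\ref{adjunction}) we have $\sum w(f_j)\le(1-\epsilon)|w|$. Then (\ref{newton}) gives $c(A)=c(\Lambda)<n$.

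Conversely, let $A$ have invariant factors $1<d_1\mid\cdots\mid d_s$, with $c(A)<n$. If $s\le n$, we take a linear action on $\C^n$. If $s>n$, then $n\ge2$. Let $Z\subset\C^s$ be defined by $s-n$ general linear combinations of $x_1^{d_1},\dots,x_s^{d_s}$. It is a connected complete intersection which is smooth outside $0$, hence a normal variety. The quotient $Z/A$ is $\C^n$, with branch divisor $\sum(1-1/d_i)H_i$, where the $H_i$ are general hyperplanes through $0$. Blowing up $0$ gives a log resolution of this pair, and the exceptional divisor has log discrepancy $n-c(A)>0$. So the pair is klt. Therefore $Z$ is klt and has rational singularities (\cite{KM}, 5.20 and 5.22).
\end{proof}

\noindent{\bf The Case of a Fano Complete Intersection in a Projective Space}

\begin{proof}[Proof of (\ref{fanoci})]
Put $n=\dim X$. For $n\le2$ the variety is rational, and the statement is part of (\cite{Lo}, Theorem 1.2). Let $n\ge3$. We may assume that $X\subset\P(V)$ is defined by $r$ equations of degree at least $2$. The sum of the degrees is at most $n+r$, so $r\le n$ and $\dim V\le2n+1$. By the Grothendieck--Lefschetz theorem, the Picard group of $X$ is generated by $\sO(1)$, so $A\subset\PGL(V)$. Let $\tilde A\subset\GL(V)$ be its preimage.

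Suppose that $\tilde A$ is abelian. Then $\tilde A\cong\C^*\times A$ acts faithfully on the affine cone over $X$. This cone is a complete intersection, and it is klt (\cite{Ko}, Lemma 3.1). Applying (\ref{local}) to $\Z/N\times A$ with $N$ a multiple of $|A|$, we get $c(A)+1-1/N<n+1$. As $N$ can be arbitrarily large, $c(A)\le n$.

Suppose that $\tilde A$ is not abelian. Let $A_0\subset A$ be the radical of the commutator pairing. Then $A/A_0\cong H\times H$ for an abelian group $H$ of order $d\ge2$. The preimage of $A_0$ is the center of $\tilde A$, and each of its eigenspaces in $V$ has dimension divisible by $d$. Let $u$ be the number of these eigenspaces. Then $A_0\subset(\C^*)^{u-1}$ and $ud\le2n+1$. By (\ref{subadd}),
$$c(A)\le u-1+2c(H),\qquad\mbox{while}\qquad n\ge\lfloor ud/2\rfloor\ge u-1+\lfloor d/2\rfloor.$$
If $d\ne3,5$, then $2c(H)\le\log_2d\le\lfloor d/2\rfloor$. If $d=5$, then $2c(H)=8/5<2$. If $d=3$, then $c(A)\le u+1/3$, and $n\ge\max(3,\lfloor3u/2\rfloor)\ge u+1$. In each case $c(A)\le n$.
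\end{proof}

\section{Group Actions on Varieties of Fano Type}

In this section we prove Theorem \ref{cox}. The idea is to adjoin to the Cox ring of the quotient the roots of the equations of the branch divisor. The result is again a complete intersection, and we apply (\ref{newton}) to it.

Let $Y$ be a normal projective variety of dimension $n\ge1$ whose class group is finitely generated of rank $\rho$. Its Cox ring $R$ is a normal domain graded by $\Cl(Y)$. We say that $R$ is a {\it complete intersection} if
$$R=\C[x_1,\dots,x_v]/(f_1,\dots,f_r),\qquad v-r=\dim R=n+\rho,$$
where the $x_a$ are nonconstant homogeneous elements of $R$, and the $f_j$ are homogeneous. Each $x_a$ corresponds to a nonzero effective divisor, which has positive degree with respect to an ample class. So every nonconstant homogeneous polynomial vanishes at the origin. We also recall that $Z=\Spec R$ has an open subset $U$, with complement of codimension at least $2$, which is a principal bundle over $Y^{sm}$ under $H=\Hom(\Cl(Y),\C^*)$. On $U$, the divisor of a homogeneous element of $R$ is the pull-back of the corresponding divisor on $Y$. For these facts, see (\cite{ADHL}, Sections 1.5 and 1.6).

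Given distinct prime divisors $D_1,\dots,D_k$ and $\Delta=\sum(1-1/e_i)D_i$ with integers $e_i\ge2$, we write $\Cl(Y,\Delta)$ for the group generated by the integral divisors and the $D_i/e_i$, modulo principal divisors.

\begin{prop}\label{orbifold}
Assume that $R$ is a complete intersection, and that there is an effective $\Q$-divisor $\Theta$ such that $(Y,\Delta+\Theta)$ is klt and $-(K_Y+\Delta+\Theta)$ is ample. Then $c(\Cl(Y,\Delta)_{\tors})\le n$.
\end{prop}
\begin{proof}
Let $E$ be an effective Cartier divisor on $Y$ which contains the sum of the divisors of $x_1,\dots,x_v$. For a small rational $\epsilon>0$, the assumption still holds with $\Theta+\epsilon E$ in place of $\Theta$. Adding a general ample $\Q$-divisor, we get a klt pair $(Y,B)$ with $B\ge\Delta+\epsilon E$ and $K_Y+B\sim_\Q0$. Let $B_Z$ be the closure in $Z$ of the pull-back of $B$ to $U$.

We first show that $(Z,B_Z)$ is log canonical. Choose $l\ge1$ and a rational $l$-canonical form $\sigma$ on $Y$ with divisor $-lB$. It has a pole of order at most $l$ along every divisorial valuation. By the Hurwitz formula, so does its pull-back to the finite \'etale cover $U'=U/H^0$ of $Y^{sm}$. The torus bundle $U\to U'$ is Zariski locally trivial, and its relative canonical bundle is generated by the invariant form $\tau=\bigwedge dt_i/t_i$. So $\sigma\otimes\tau^l$ has divisor $-lB_Z$ on $Z$. Let $Y'$ be a smooth projective model of $U'$ on which the poles of $\sigma$ have simple normal crossings. On the birational model $Y'\times(\P^1)^\rho$ of $Z$, the form $\sigma\otimes\tau^l$ has poles of order at most $l$ along a simple normal crossing divisor. Hence it has a pole of order at most $l$ along every divisorial valuation, which proves the claim.

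Let $g_i$ be a homogeneous polynomial whose class in $R$ corresponds to $D_i$. Then $\sum(1-1/e_i)\dv g_i+\epsilon\sum\dv x_a\le B_Z$, and $Z$ is Gorenstein. So (\ref{adjunction}) gives
$$\sum_jw(f_j)+\sum_i\Big(1-\frac1{e_i}\Big)w(g_i)\le(1-\epsilon)|w|\qquad\mbox{for all }w\in\R^v_{\ge0}.$$

Now introduce variables $y_1,\dots,y_k$, where $y_i$ has degree $D_i/e_i\in\Cl(Y,\Delta)$. The degrees of the $x_a$ and $y_i$ generate $\Cl(Y,\Delta)$, and the polynomials $F_i=y_i^{e_i}-g_i$ are homogeneous and vanish at the origin. For a nonzero weight $\tilde w=(w,w')\in\R_{\ge0}^{v}\times\R_{\ge0}^k$ we have
$$\tilde w(F_i)=\min\big(e_iw'_i,\,w(g_i)\big)\le w_i'+\Big(1-\frac1{e_i}\Big)w(g_i).$$
If $w\ne0$, it follows that $\sum\tilde w(f_j)+\sum\tilde w(F_i)<|\tilde w|$. If $w=0$, the same inequality holds because its left hand side is zero. So we can apply (\ref{newton}) to these $r+k$ polynomials in $v+k$ variables, and we get
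$$\rho+c(\Cl(Y,\Delta)_{\tors})\le v-r=n+\rho.\qedhere$$
\end{proof}

\begin{proof}[Proof of (\ref{cox})]
Let $\pi:X\to Y=X/A$ be the quotient, and $\Delta=\sum(1-1/e_i)D_i$ its branch divisor. By averaging, we find an $A$-invariant klt pair $(X,\Theta_X)$ with $-(K_X+\Theta_X)$ ample. Then $K_X+\Theta_X=\pi^*(K_Y+\Delta+\Theta)$ for an effective $\Theta$, and $(Y,\Delta+\Theta)$ is klt (\cite{KM}, 5.20). So (\ref{orbifold}) applies.

For a character $\chi$ of $A$, choose a nonzero rational function $u$ on $X$ on which $A$ acts by $\chi$. Its divisor is invariant, so it equals $\pi^*D$, where $D$ is an integral combination of prime divisors and the $D_i/e_i$. The class of $D$ in $\Cl(Y,\Delta)$ depends only on $\chi$, and is additive in $\chi$. If $D$ is the divisor of $g\in\C(Y)$, then $u/g$ is constant and $\chi$ is trivial. Thus $\Hom(A,\C^*)$ embeds in $\Cl(Y,\Delta)_{\tors}$, and $c(A)\le\dim X$ by (\ref{subadd}).
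\end{proof}

\section{$H_1$ of Smooth Loci and the Remaining Case}

In this section we describe what is left of Loginov's question. We start with the unramified case of (\ref{orbifold}).

\begin{cor}\label{homology}
Let $Y$ be a variety of Fano type whose Cox ring is a complete intersection. Then $H_1(Y^{sm},\Z)$ is a finite group of complexity at most $\dim Y$.
\end{cor}
\begin{proof}
The units on $Y^{sm}$ are constant, so the Kummer sequence identifies $\Hom(H_1(Y^{sm},\Z),\Q/\Z)$ with the finite group $\Cl(Y)_{\tors}$. As $H_1(Y^{sm},\Z)$ is finitely generated, it is isomorphic to this group. Now apply (\ref{orbifold}) with $\Delta=0$.
\end{proof}

We call an automorphism of finite order a {\it reflection} if it fixes a prime divisor pointwise. In the next statement there is no assumption on equations.

\begin{prop}\label{reflection}
Let a finite abelian group $A$ act faithfully on a klt Fano variety $X$ of dimension $n$, such that $Y=X/A$ is $\Q$-factorial of Picard rank one. If $A$ is generated by reflections, and in particular if $H_1(Y^{sm},\Z)=0$, then $c(A)\le n$.
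\end{prop}
\begin{proof}
Let $\Delta=\sum(1-1/e_i)D_i$ be the branch divisor. The pair $(Y,\Delta)$ is klt, and $-(K_Y+\Delta)$ is ample. Since $A$ is abelian, all the divisors over $D_i$ have the same inertia group, which is cyclic of order $e_i$. These groups generate the subgroup $A'$ generated by the reflections. By purity, $X/A'\to Y$ is \'etale over $Y^{sm}$, so $A/A'$ is a quotient of $H_1(Y^{sm},\Z)$.

Assume that $A=A'$ and $c(A)>n$. Then (\ref{subadd}) gives $\sum(1-1/e_i)\ge c(A)>n$. By (\cite{BMSZ}, Theorem 1.2), a $\Q$-factorial projective variety of dimension $n$ and Picard rank $\rho$ is toric if it carries a log canonical pair with nef anti-log canonical class, whose coefficients add up to more than $n+\rho-1$. So $Y$ is toric, and its Cox ring is a polynomial ring. This contradicts (\ref{cox}).
\end{proof}

\begin{prop}\label{minimal}
Suppose that a finite abelian group $A$ with $c(A)>n$ acts faithfully on a rationally connected variety of dimension $n$, and that $n$ is the least dimension in which this happens. Then the action is birational to an action on a terminal Fano variety $X$, such that $Y=X/A$ has the following properties:
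\begin{enumerate}
\item $Y$ is $\Q$-factorial of Picard rank one;
\item the Cox ring of $Y$ is not a complete intersection; and
\item $H_1(Y^{sm},\Z)\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
Take an equivariant smooth projective model and run the equivariant minimal model program (cf. \cite{BCHM}, \cite{Pr}). It ends with an $A$-Mori fiber space $X\to S$. Both $S$ and a general fiber are rationally connected, and the kernel $A_0$ of the action on $S$ acts faithfully on a general fiber. If $\dim S>0$, the minimality of $n$ gives $c(A)\le c(A_0)+c(A/A_0)\le n$, which is false. So $S$ is a point, and (1) holds. Then (2) follows from (\ref{cox}), and (3) from (\ref{reflection}).
\end{proof}

\begin{rem}
Our argument uses the complete intersection hypothesis to express the canonical class through the degrees of as many equations as the codimension. We have no substitute for this in the situation of (\ref{minimal}). In particular, we do not know how to remove the hypothesis on the Cox ring from (\ref{homology}), which is the following special case of Loginov's question.
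\end{rem}

\begin{q}
Does every klt Fano variety $Y$ satisfy $c(H_1(Y^{sm},\Z))\le\dim Y$?
\end{q}

\end{document}
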